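\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lemm}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exam}[equation]{Example}
\newtheorem{rema}[equation]{Remark}

\newcommand\CC{\mathcal{C}}
\newcommand\Sf{\mathcal{S}}
\newcommand\Sg{\underline{\mathcal{S}}}
\newcommand\FF{\mathcal{F}}
\newcommand\JJ{\mathcal{J}}
\newcommand\Cat{\mathcal{C}at}
\newcommand\OP{\mathbin{\scriptstyle\bullet}}
\newcommand\pc{\,\vert\,}
\newcommand\dive{\preccurlyeq}
\newcommand\NN{\mathbb{N}}
\newcommand\supp{\operatorname{supp}}

\title{Garside germs without cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Garside family, germ, greedy normal form, cancellativity,
groupoid of fractions, undecidability}
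\subjclass[2020]{20M05, 18B40, 20F10, 20F36}

\begin{document}

\begin{abstract}
Dehornoy, Digne and Michel characterized the Garside families of
left-cancellative categories, and the germs that arise from them. We extend
these characterizations to arbitrary categories: a germ is a Garside germ if
and only if it is left-associative and every path of length two has a greatest
slide. We then ask which cancellation laws pass from the germ to the category.
Left-cancellativity always does. For germs with common left-multiples, the
category embeds in a groupoid exactly when the germ is associative and
cancellative. In general, right-cancellativity and embeddability are
undecidable, even for finite associative cancellative Garside germs with
right-lcms.
\end{abstract}

\maketitle

The greedy normal form of a braid monoid can be recovered from a small amount
of data, namely the simple braids and those of their products that are again
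simple. This observation was turned into a method by Michel~\cite{Mic}, by
Bessis, Digne and Michel~\cite{BDM}, and, for categories, by Digne and
Michel~\cite{DiM}. It reached its present form with Dehornoy, Digne and
Michel~\cite{DDM}; see also \cite[Chapters IV and VI]{Book}. They call a family
with a partial product a \emph{germ}, and they prove that a germ is a full
Garside family in a left-cancellative category if and only if it is
left-associative, left-cancellative, and each of the families
\[
\JJ(s,t)=\{u \mid u \text{ left-divides } t \text{ and } s\OP u
\text{ is defined}\}
\]
has a greatest element \cite[Proposition 5.9]{DDM}.

Left-cancellativity is the one standing assumption of that theory. Our first
aim is to remove it. It cannot simply be erased from the above statement
(Example~\ref{X:Naive}): one has to keep track of the remainder of~$t$ along
with the divisor~$u$. Say that $s\pc t$ \emph{slides} to $s'\pc t'$ if we have
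$s'=s\OP u$ and $t=u\OP t'$ for some~$u$. We define Garside families in an
arbitrary category by the diagram that illustrates greediness in~\cite{DDM},
which changes nothing in the left-cancellative case, and we prove
(Proposition~\ref{P:Germ}):
\begin{quote}
\emph{A germ is a Garside germ if and only if it is left-associative and, among
the slides of each path $s\pc t$, there is one to which all the others slide.
The generated category is then left-cancellative if and only if the germ is.}
\end{quote}
This contains the criterion of~\cite{DDM}. The condition need only be tested
for $s$ in a generating family, and the extrinsic characterizations by heads
and by products of two elements extend as well (Proposition~\ref{P:Family}).

Once cancellation has become a conclusion, one would like to have it on both
sides, and ultimately to read in the germ whether the category embeds in a
groupoid. Such an embedding is available for bounded cancellative structures
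\cite[Chapter V and Section VI.3]{Book}. We obtain it with no Garside element,
no lcm and no Noetherianity (Proposition~\ref{P:Ore}):
\begin{quote}
\emph{If a Garside germ admits common left-multiples, its category embeds in a
groupoid if and only if the germ is associative and cancellative.}
\end{quote}
The statement one would most like, a local criterion valid for all Garside
germs, turns out to be false (Proposition~\ref{P:Undec}):
\begin{quote}
\emph{No algorithm decides whether the category of a finite, associative,
cancellative Garside germ with right-lcms is right-cancellative, or whether it
embeds in a groupoid.}
\end{quote}

Several ingredients have antecedents. Our greediness condition is, apart from
uniqueness of the diagonal, that of the locally orthogonal factorizations of
MacDonald and Tholen~\cite{MaT}. Computing heads by induction from the right is
the method of~\cite{Mic,DiM,DDM}, and Lemma~\ref{L:Domino} adapts the domino
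rule of~\cite{DDM}. Normal forms in non-cancellative monoids are studied by
He\ss\ and Ozornova~\cite{HeO} and by Dehornoy and Guiraud~\cite{DeG}. Those
works start from a given factorization or normalization map subject to axioms,
whereas the criterion above involves the partial product alone. Our
undecidability result is a reduction from the freeness problem in the form
given by Cassaigne and Nicolas~\cite{CaN}.

Section~\ref{S:Prelim} recalls the vocabulary. Section~\ref{S:Normal} deals with
normal decompositions and extrinsic characterizations, and
Section~\ref{S:Germs} with the intrinsic one. Section~\ref{S:Right} is devoted
to right-cancellativity. Section~\ref{S:Appli} applies the criteria to
semidirect products and graph products. References to~\cite{DDM} use the
numbering of its arXiv version of August 2012.

%%%%%%%%
\section{Categories and germs}
\label{S:Prelim}

\subsection{The category framework}

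Categories are small, and the product $fg$ exists when the target of~$f$ is the
source of~$g$. Identity-elements are written $1_x$, or just~$1$. If $h=fg$, then
$f$ is a \emph{left-divisor} of~$h$, written $f\dive h$, and $g$ is a
\emph{right-divisor} of~$h$. A path is written $g_1\pc\cdots\pc g_n$, always
with $n\ge1$, and is called a \emph{decomposition} of $g_1\cdots g_n$. It is an
\emph{$\Sf$-path}, or an \emph{$\Sf$-decomposition}, if its entries lie
in~$\Sf$. A subfamily of a category is \emph{full} if it contains the
identity-elements and is closed under right-divisor. No cancellation law is
assumed unless it is stated.

\subsection{Germs}

A \emph{germ} $\Sg$ is a family $\Sf$ of elements with sources and targets,
together with a partial product $\OP$ on paths of length two that respects
sources and targets, has an identity-element at each object, and obeys the
following rule: when $r\OP s$ and $s\OP t$ are defined, $(r\OP s)\OP t$ is
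defined if and only if $r\OP(s\OP t)$ is, and they are then equal.

The germ is \emph{left-associative} if $s\OP t$ is defined whenever
$(r\OP s)\OP t$ is, \emph{right-associative} if $r\OP s$ is defined whenever
$r\OP(s\OP t)$ is, and \emph{associative} if both hold. Cancellativity,
divisors, multiples and lcms in a germ refer to~$\OP$. The category
$\Cat(\Sg)$ is generated by $\Sf$, subject to the relations $s\pc t=s\OP t$
and to each $1_x$ being an identity-element.

A full subfamily $\Sf$ of a category carries an \emph{induced germ}, in which
$s\OP t$ is $st$ if the latter lies in~$\Sf$, and is undefined otherwise. This
germ is left-associative. The converse is \cite[Proposition 4.12]{DDM}, whose
proof we recall.

\begin{lemm}
\label{L:Embed}
If $\Sg$ is a left-associative germ, then $\Sf$ embeds in $\Cat(\Sg)$ as a
full generating subfamily, and the induced germ is~$\Sg$.
\end{lemm}

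\begin{proof}
Let $\lambda_s$ be the partial map $t\mapsto s\OP t$. By left-associativity we
have $\lambda_{r\OP s}=\lambda_r\circ\lambda_s$, so a partial map $\lambda_g$
is defined for every $g$ in $\Cat(\Sg)$. If $\lambda_g(1)$ is defined, it
represents~$g$, and we have $\lambda_s(1)=s$ for $s$ in~$\Sf$. Hence $\Sf$
embeds, and $g$ lies in $\Sf$ exactly when $\lambda_g(1)$ is defined. The other
assertions follow from $\lambda_{fg}(1)=\lambda_f(\lambda_g(1))$.
\end{proof}

%%%%%%%%
\section{Normal decompositions in an arbitrary category}
\label{S:Normal}

Throughout this section, $\Sf$ is a full subfamily of a category~$\CC$.

\subsection{Greedy paths, heads, and slides}

\begin{defi}
A path $g_1\pc g_2$ is \emph{greedy} if, for all $h$ in $\Sf$ and $f,k$
in~$\CC$ satisfying $hk=fg_1g_2$, there exists $f'$ in $\CC$ satisfying
\begin{equation}
\label{E:Greedy}
hf'=fg_1 \quad\text{and}\quad k=f'g_2.
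\end{equation}
An $\Sf$-path $s_1\pc\cdots\pc s_n$ is \emph{normal} if
$s_i\pc s_{i+1}\cdots s_n$ is greedy for every $i<n$. We call $\Sf$ a
\emph{Garside family} if every element of $\CC$ has a normal decomposition.
\end{defi}

A path $g\pc1$ is always greedy (take $f'=k$). So the condition for normality
also holds for $i=n$, and appending an identity-element to a normal path gives
a normal path.

\begin{defi}
A \emph{splitting} of an element $g$ is a pair $(s,k)$ in $\Sf\times\CC$
satisfying $sk=g$. We write $(s,k)\le(s',k')$ if there exists $u$ satisfying
$s'=su$ and $k=uk'$. A \emph{head} of $g$ is a greatest splitting of~$g$. For
$s,t,s',t'$ in~$\Sf$, we say that $s\pc t$ \emph{slides} to $s'\pc t'$, or that
$s'\pc t'$ is a \emph{slide} of $s\pc t$, if $(s,t)\le(s',t')$ holds. A slide in
a longer $\Sf$-path is a slide applied to two adjacent entries.
\end{defi}

The relation $\le$ is a preorder, and comparable splittings split the same
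element. The element $u$ above right-divides~$s'$, so it lies in~$\Sf$. Hence
slides depend on the induced germ only. Taking $f=1$ in~\eqref{E:Greedy} shows
that, if $s$ lies in $\Sf$ and $s\pc k$ is greedy, then $(s,k)$ is a head.

\subsection{Recognizing Garside families}

\begin{prop}
\label{P:Family}
For a full generating subfamily $\Sf$ of a category~$\CC$, the following are
equivalent:

\textup{(i)} $\Sf$ is a Garside family;

\textup{(ii)} every element of $\CC$ has a head;

\textup{(iii)} every product of two elements of $\Sf$ has a normal
decomposition of length two;

\textup{(iv)} every element $g$ of $\CC$ has an $\Sf$-decomposition into which
all $\Sf$-decompositions of $g$ can be transformed by slides and by appending or
removing final identity-elements.

\noindent In that case, $\CC$ is isomorphic to $\Cat(\Sg)$, where $\Sg$ is the
induced germ.
\end{prop}

Condition (iv) does not mention greediness. It says that the Garside families
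are those for which pushing factors to the left leads to a common result. The
proof uses three lemmas.

\begin{lemm}
\label{L:HeadGreedy}
Assume that $\Sf$ generates $\CC$ and that every element has a head. If $(s,g)$
is a head of~$sg$, then $s\pc g$ is greedy.
\end{lemm}

\begin{proof}
Assume $hk=fsg$ with $h$ in~$\Sf$. We use induction on the number of factors
needed to write $f$ as a product of elements of~$\Sf$. For $f=1$, the
conclusion is the definition of a head. Assume $f=rf_1$ with $r$ in $\Sf$ and
$f_1$ shorter than~$f$, and let $(h_1,k_1)$ be a head of $fsg$. Comparing it with
the splittings $(h,k)$ and $(r,f_1sg)$, we find $u,v$ in~$\Sf$ satisfying
\[
h_1=hv=ru,\qquad k=vk_1,\qquad f_1sg=uk_1.
\]
The induction hypothesis, applied to the last equality, gives $f'_1$ with
$uf'_1=f_1s$ and $k_1=f'_1g$. Put $f'=vf'_1$. Then we have $hf'=ruf'_1=fs$ and
$k=f'g$.
\end{proof}

\begin{lemm}
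\label{L:Domino}
Under condition \textup{(iii)}, every $\Sf$-path of length $n$ can be
transformed into a normal path by $n(n-1)/2$ slides.
\end{lemm}

\begin{proof}
It is enough to normalize $r_0\pc s_1\pc\cdots\pc s_m$ by $m$ slides when
$s_1\pc\cdots\pc s_m$ is normal. For $i=1,\dots,m$, let $t_i\pc r_i$ be a normal
decomposition of $r_{i-1}s_i$. As $(t_i,r_i)$ is a head, it is a slide of
$r_{i-1}\pc s_i$. We claim that $t_1\pc\cdots\pc t_m\pc r_m$ is normal.

Fix $i$ and put $g=s_{i+1}\cdots s_m$. Then $t_{i+1}\cdots t_mr_m=r_ig$, so we
must show that $t_i\pc r_ig$ is greedy. Assume $hk=ft_ir_ig=(fr_{i-1})s_ig$
with $h$ in~$\Sf$. As $s_i\pc g$ is greedy, there is $f'$ with
$hf'=fr_{i-1}s_i=ft_ir_i$ and $k=f'g$. As $t_i\pc r_i$ is greedy, there is
$f''$ with $hf''=ft_i$ and $f'=f''r_i$. Then $k=f''r_ig$ holds, as required.
\end{proof}

The next result is the uniqueness statement for normal decompositions. Without
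cancellation, the connecting elements need not be invertible.

\begin{lemm}
\label{L:Sweep}
If $s_1\pc\cdots\pc s_n$ and $t_1\pc\cdots\pc t_n$ are normal decompositions of
the same element, there exist $v_1,\dots,v_n$ in~$\Sf$, with $v_1=s_1$ and
$v_n=t_n$, such that $v_i\pc s_{i+1}$ slides to $t_i\pc v_{i+1}$ for every
$i<n$.
\end{lemm}

\begin{proof}
We use induction on $n$, assuming about the first path only that it is an
$\Sf$-path whose last $n-1$ entries form a normal path. The case $n=1$ is
clear. Assume $n\ge2$. As $(t_1,t_2\cdots t_n)$ is a head, there is $u$ in $\Sf$
with $t_1=s_1u$ and $s_2\cdots s_n=ut_2\cdots t_n$. As $(s_2,s_3\cdots s_n)$ is
a head, there is $v_2$ in $\Sf$ with $s_2=uv_2$ and
$t_2\cdots t_n=v_2s_3\cdots s_n$. So $s_1\pc s_2$ slides to $t_1\pc v_2$, and
the induction hypothesis applies to $v_2\pc s_3\pc\cdots\pc s_n$ and
$t_2\pc\cdots\pc t_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Family}]
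If $s_1\pc\cdots\pc s_n$ is normal, then $(s_1,s_2\cdots s_n)$ is a head, so (i)
implies (ii). Assume (ii), and let $(s',k)$ be a head of $st$, with $s,t$
in~$\Sf$. From $(s,t)\le(s',k)$ we see that $k$ right-divides~$t$, hence lies
in~$\Sf$. By Lemma~\ref{L:HeadGreedy}, $s'\pc k$ is normal, whence (iii). By
Lemma~\ref{L:Domino}, (iii) implies (i).

Assume (i)--(iii). Let $w$ be a normal decomposition of $g$, and $w'$ any
$\Sf$-decomposition of~$g$. Append identity-elements so that the lengths agree.
Then slides transform $w'$ into a normal path by Lemma~\ref{L:Domino}, and the
latter into $w$ by Lemma~\ref{L:Sweep}. This gives (iv).

Conversely, attach to an $\Sf$-path the splitting formed by its first entry and
the product of the others. Every splitting arises in this way, and the
operations of (iv) can only increase the attached splitting. So (iv) implies
(ii).

Finally, the operations of (iv) are consequences of the defining relations
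of $\Cat(\Sg)$, so these relations present~$\CC$.
\end{proof}

\subsection{Comparison with the left-cancellative case}
\label{SS:Compare}

Assume that $\CC$ is left-cancellative. Then the second equality
in~\eqref{E:Greedy} follows from the first, and our greedy paths are those
of~\cite{DDM}. A Garside family in our sense is therefore one in the sense
of~\cite{DDM}.

Conversely, let $\Sf$ be a full Garside family in the sense of~\cite{DDM}. It
contains the invertible elements, hence it generates~$\CC$. By
\cite[Proposition 3.9]{DDM}, each non-invertible element has a greatest
left-divisor in~$\Sf$, and this is trivially true for invertible ones. By
left-cancellativity, such a divisor and its complement form a head. So
\emph{the two notions coincide for full families in left-cancellative
categories}. Fullness is no real restriction there, since any Garside family
can be replaced with the full family $\Sf^\sharp$ of \cite[Lemma 3.14]{DDM}.

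The definition in \cite{DDM} asks only for the first equality
in~\eqref{E:Greedy}, and tests it on adjacent entries. Our normal paths satisfy
that condition in every category. The next examples explain the two changes we
made.

\begin{exam}
In the monoid $\langle a\mid a^3=a^2\rangle$, take $\Sf=\{1,a\}$. If only the
first equality in~\eqref{E:Greedy} were required, all paths
$a\pc\cdots\pc a$ would be normal. Normal decompositions would then have no
well-defined length, and the germ, which presents $\NN$, would not determine
the monoid.
\end{exam}

\begin{exam}
Adjoin to the free monoid on $a,b$ a central idempotent $e$ satisfying $ea=a$,
and take $\Sf=\{1,e,a,b,be\}$. Let $g$ be $xw$ or $exw$, with $x$ in $\{a,b\}$
and $w$ a word in $a,b$. Then $g$ has the head $(xe,w)$ if $eg=g$ holds, and
$(x,w)$ otherwise. The elements $1$ and $e$ have the heads $(1,1)$ and $(e,1)$.
So $\Sf$ is a Garside family. However, neither $b\pc a$ nor $a\pc be$ is greedy,
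because of $be\cdot a=b\cdot a$ and $a\cdot b=a\cdot be$. Thus the normal
decomposition $a\pc be\pc a$ of $aba$ has two adjacent entries that do not form
a greedy path, and the same defect occurs in $a\pc b\pc a$.
\end{exam}

%%%%%%%%
\section{Recognizing Garside germs}
\label{S:Germs}

\subsection{The criterion}

From now on, a \emph{Garside germ} is the germ induced on a full Garside family
of some category. By Proposition~\ref{P:Family}, that category is $\Cat(\Sg)$.

\begin{prop}
\label{P:Germ}
\textup{(i)} A germ $\Sg$ is a Garside germ if and only if it is
left-associative and every $s$ in $\Sf$ satisfies
\begin{equation}
\label{E:Crit}
\parbox{0.8\textwidth}{for every path $s\pc t$ with $t$ in $\Sf$, there is a
slide of $s\pc t$ to which all slides of $s\pc t$ slide.}
\end{equation}

\textup{(ii)} In a left-associative germ, the elements that
satisfy~\eqref{E:Crit} include the identity-elements and form a family closed
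under~$\OP$.

\textup{(iii)} If $\Sg$ is a Garside germ, then $\Cat(\Sg)$ is
left-cancellative if and only if $\Sg$ is.
\end{prop}

A slide as in \eqref{E:Crit} will be called a \emph{greatest slide}.

\subsection{An action on splittings}

In this subsection $\Sg$ is a left-associative germ, and we view $\Sf$ inside
$\CC=\Cat(\Sg)$ by Lemma~\ref{L:Embed}. We shall make $\CC$ act on the
splittings of its elements, taken up to the equivalence $\sim$ associated with
the preorder~$\le$.

For $s$ in $\Sf$ and a splitting $p=(t,g)$ such that $st$ exists, put
\[
X(s,p)=\{(su,k)\mid (u,k)\le p \text{ and } su\in\Sf\}.
\]
The splittings below $p$ are the pairs $(u,vg)$ with $t=uv$. Therefore
\begin{equation}
\label{E:X}
X(s,p)=\{(s',t'g)\mid s'\pc t' \text{ is a slide of } s\pc t\}.
\end{equation}
If $s$ satisfies \eqref{E:Crit}, choose a greatest slide $s'\pc t'$ of
$s\pc t$ and put $s*p=(s',t'g)$. This is a splitting of $stg$ and,
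by~\eqref{E:X}, a greatest element of $X(s,p)$. As $X(s,p)$ increases with~$p$,
\begin{equation}
\label{E:Mono}
p\le p' \quad\text{implies}\quad s*p\le s*p'.
\end{equation}
An identity-element satisfies~\eqref{E:Crit}, since $t\pc1$ is a greatest slide
of $1\pc t$, and we have $1*p\sim p$.

\begin{lemm}
\label{L:Action}
Assume that $r$ and $s$ satisfy~\eqref{E:Crit} and that $rs$ lies in~$\Sf$. Then
$r*(s*p)$ is a greatest element of $X(rs,p)$.
\end{lemm}

\begin{proof}
Take an element $(rsu,k)$ of $X(rs,p)$, with $(u,k)\le p$. As $su$
right-divides $rsu$, it lies in~$\Sf$. So $(su,k)$ belongs to $X(s,p)$, whence
$(su,k)\le s*p$. Hence $(rsu,k)$ belongs to $X(r,s*p)$, whence
$(rsu,k)\le r*(s*p)$.

It remains to see that $r*(s*p)$ belongs to $X(rs,p)$. Write $s*p=(su_0,k_0)$
with $(u_0,k_0)\le p$. By definition, $r*(s*p)$ is $(r',t'k_0)$, where
$r'\pc t'$ is a greatest slide of $r\pc su_0$. Now $rs\pc u_0$ is also a slide
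of $r\pc su_0$. So there is $v$ in $\Sf$ satisfying $r'=rsv$ and $u_0=vt'$. We
deduce $(v,t'k_0)\le(u_0,k_0)\le p$, and $(rsv,t'k_0)$ lies in $X(rs,p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Germ}]
By~\eqref{E:X}, the family $X(rs,(t,1))$ consists of the slides of $rs\pc t$.
So (ii) follows from Lemma~\ref{L:Action}.

(i) Assume that $\Sg$ is a Garside germ. It is left-associative because $\Sf$
is full. For $s,t$ in~$\Sf$, a head $(s',t')$ of $st$ lies above $(s,t)$, so
$t'$ lies in~$\Sf$, and $s'\pc t'$ is a greatest slide of $s\pc t$.

Conversely, assume that $\Sg$ is left-associative and that \eqref{E:Crit} always
holds. By~\eqref{E:Mono}, each map $p\mapsto s*p$ passes to $\sim$-classes. We
have $1*p\sim p$ and, by Lemma~\ref{L:Action}, $(r\OP s)*p\sim r*(s*p)$. These
are the defining relations of~$\CC$. Hence $g*p$ is defined up to $\sim$ for
every $g$ in~$\CC$, and $(fg)*p\sim f*(g*p)$ holds.

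Let $g$ have target $y$, and put $o=(1_y,1_y)$. Then $g*o$ is a splitting
of~$g$. Let $(s,k)$ be any splitting of~$g$. As $k*o$ is a splitting of~$k$, we
have $(1,k)\le k*o$. So $(s,k)$ belongs to $X(s,k*o)$, and we obtain
\[
(s,k)\le s*(k*o)\sim g*o.
\]
Thus $g*o$ is a head of~$g$. By Proposition~\ref{P:Family}, $\Sf$ is a Garside
family in~$\CC$.

(iii) Assume that $\Sg$ is left-cancellative. It suffices to cancel elements
of~$\Sf$. So assume $sg=sg'$, and let $(h,k)$ be a head of this element. There
are $u,u'$ in $\Sf$ with $h=s\OP u=s\OP u'$, $g=uk$ and $g'=u'k$. We deduce
$u=u'$, whence $g=g'$. The converse is clear.
\end{proof}

\subsection{Consequences}

In a left-associative and left-cancellative germ, a slide $(s\OP u)\pc v$ of
$s\pc t$ is determined by the element $u$ of $\JJ(s,t)$. Moreover, it slides to
$(s\OP u')\pc v'$ if and only if $u$ left-divides~$u'$. So \eqref{E:Crit} says
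that $\JJ(s,t)$ has a greatest element. In view of
Subsection~\ref{SS:Compare}, Proposition~\ref{P:Germ} contains
\cite[Proposition 5.9]{DDM}. Without cancellation, the condition on $\JJ(s,t)$
is too weak.

\begin{exam}
\label{X:Naive}
Let $\CC$ be generated by the arrows
\[
a_i:0\to1_i,\quad b_i:1_i\to2,\quad y_i:2\to3_i,\quad z_i:3_i\to4,\quad
c:2\to4 \qquad(i=1,2),
\]
between seven objects, with the relations $a_1b_1=a_2b_2$ and
$b_ic=b_iy_iz_i$. Let $\Sf$ consist of all elements that do not go from $0$
to~$4$. The induced germ is associative, and it presents~$\CC$. If $s\OP t$ is
defined, $t$ is greatest in $\JJ(s,t)$. Otherwise $\JJ(s,t)$ is one of the
chains $\{1\}$, $\{1,y_j\}$, $\{1,b_i,b_iy_j\}$. Nevertheless, $a_1b_1c$ is
left-divisible by $a_1b_1y_1$ and by $a_1b_1y_2$, and these have no common
right-multiple in~$\Sf$. So $a_1b_1c$ does not even have a greatest left-divisor
in~$\Sf$.
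\end{exam}

\begin{coro}
\label{C:Word}
It is decidable whether a finite germ is a Garside germ. If it is, the word
problem of $\Cat(\Sg)$ is solvable in quadratic time.
\end{coro}

\begin{proof}
The conditions of Proposition~\ref{P:Germ}(i) are finite. Given two $\Sf$-paths,
extend them to a common length $n$ and normalize them as in
Lemma~\ref{L:Domino}; the normal decompositions of length two are the greatest
slides. By Lemma~\ref{L:Sweep}, the two paths are equivalent if and only if a
sequence $v_1,\dots,v_n$ as in that lemma exists. This is tested by a
nondeterministic finite automaton with state set~$\Sf$.
\end{proof}

%%%%%%%%
\section{Right-cancellativity}
\label{S:Right}

We now ask whether Proposition~\ref{P:Germ}(iii) has a counterpart on the
right. We shall use Ore's theorem \cite[Section II.3]{Book}: a cancellative
category in which any two elements with the same target have a common
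left-multiple embeds in a groupoid of left-fractions, and symmetrically.

\subsection{Germs with common left-multiples}

A germ \emph{admits common left-multiples} if, for all $s,t$ with the same
target, there are $a,b$ in the germ satisfying $a\OP s=b\OP t$.

\begin{prop}
\label{P:Ore}
For a Garside germ $\Sg$ that admits common left-multiples, the following are
equivalent:

\textup{(i)} $\Sg$ is associative and cancellative;

\textup{(ii)} $\Cat(\Sg)$ is cancellative;

\textup{(iii)} $\Cat(\Sg)$ embeds in a groupoid.
\end{prop}

The argument imitates conjugation by a Garside element. No such element need
exist, but a given derivation involves only finitely many elements of the germ,
and a finite sequence of common multiples can take its place.

\begin{lemm}
\label{L:Conj}
Let $\Sg$ be an associative right-cancellative germ that admits common
left-multiples, let $\FF$ be a finite subfamily of $\Sf$, and let $m\ge1$. There
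exist elements $\Delta_k(x)$, $\partial_ks$ and $\phi_{jk}(s)$ of~$\Sf$, for
$0\le j<k\le m$ or $k=0$ as appropriate, $s$ in $\FF$, and $x$ a source or
target of an element of~$\FF$, with the following properties. For $s:x\to y$
in~$\FF$,
\begin{equation}
\label{E:Delta}
\partial_ks\OP s=\Delta_k(y)\quad\text{and}\quad
\phi_{jk}(s)\OP\partial_ks=\Delta_j(x).
\end{equation}
If $r$, $s$ and $r\OP s$ lie in $\FF$, then, for $j<k<l$,
\begin{equation}
\label{E:Functor}
\phi_{jk}(r)\OP\phi_{kl}(s)=\phi_{jl}(r\OP s).
\end{equation}
\end{lemm}

\begin{proof}
By associativity, right-divisibility in the germ is transitive. So finitely
many elements with the same target have a common left-multiple in the germ. For
$j=m,m-1,\dots,0$ in turn, let $\Delta_j(x)$ be a common left-multiple of
$1_x$, of the elements of $\FF$ with target~$x$, and of the elements
$\partial_ks$ with $k>j$ and $s$ in $\FF$ of source~$x$. At each step,
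\eqref{E:Delta} defines $\partial_js$ and the elements $\phi_{jk}(s)$, uniquely
by right-cancellativity.

Let $r$ go from $x$ to~$y$, and put $q=r\OP s$. We have
$\partial_ls\OP s=\partial_lq\OP q=(\partial_lq\OP r)\OP s$, whence
$\partial_ls=\partial_lq\OP r$. Next we have
\[
\partial_kr\OP r=\Delta_k(y)=\phi_{kl}(s)\OP\partial_ls
=(\phi_{kl}(s)\OP\partial_lq)\OP r,
\]
whence $\partial_kr=\phi_{kl}(s)\OP\partial_lq$. Finally we have
\[
\phi_{jl}(q)\OP\partial_lq=\Delta_j(x)=\phi_{jk}(r)\OP\partial_kr
=(\phi_{jk}(r)\OP\phi_{kl}(s))\OP\partial_lq,
\]
and cancelling $\partial_lq$ gives~\eqref{E:Functor}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Ore}]
Put $\CC=\Cat(\Sg)$. Filling a rectangular grid with squares $as=bt$ shows that
any two elements of $\CC$ with the same target have a common left-multiple. So
(ii) and (iii) are equivalent by Ore's theorem.

Assume (ii). Then $\Sg$ is cancellative. Assume that $q=r\OP(s\OP t)$ is defined,
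and write $a\OP q=b\OP t$. Cancelling $t$ in $\CC$ gives $b=ars$. So $rs$
right-divides~$b$, hence lies in~$\Sf$, and $r\OP s$ is defined. This proves
(i).

Assume (i). By Proposition~\ref{P:Germ}(iii), $\CC$ is left-cancellative. Assume
$ft=gt$ with $t$ in~$\Sf$, and let $x$ be the source of $f$ and~$g$. Choose
$\Sf$-decompositions of $f$ and $g$ of the same length $n-1$, and append $t$ to
both. By Lemmas~\ref{L:Domino} and~\ref{L:Sweep}, the resulting paths $w$ and
$w'$ are connected by finitely many slides and inverse slides. Let $\FF$ consist
of the entries of all paths in this chain, the elements $u$ moved by the
slides, and the identity-elements at their sources and targets. Apply
Lemma~\ref{L:Conj} with $m=2n$ and, for a path in the chain, put
\[
\Phi(s_1\pc\cdots\pc s_n)=\phi_{0,2}(s_1)\,\phi_{2,4}(s_2)\cdots
\phi_{2n-2,2n}(s_n)\in\CC.
\]

Consider a slide from $s\pc(u\OP v)$ to $(s\OP u)\pc v$ at positions $i,i+1$, and
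put $j=2i-2$. Using \eqref{E:Functor} twice, we find
\begin{align*}
\phi_{j,j+2}(s)\,\phi_{j+2,j+4}(u\OP v)
&=\phi_{j,j+2}(s)\,\phi_{j+2,j+3}(u)\,\phi_{j+3,j+4}(v)\\
&=\phi_{j,j+3}(s\OP u)\,\phi_{j+3,j+4}(v).
\end{align*}
The same computation with $(s\OP u,1,v)$ in place of $(s,u,v)$ gives the same
value for $\phi_{j,j+2}(s\OP u)\,\phi_{j+2,j+4}(v)$. Hence $\Phi(w)=\Phi(w')$.

By \eqref{E:Delta}, we have $\phi_{jk}(s)\Delta_k(y')=\Delta_j(y)s$ for
$s:y\to y'$ in~$\FF$. Also, $\phi_{2n-2,2n}(t)\,\partial_{2n}t$ is the value of
$\Delta_{2n-2}$ at the source of~$t$. Applying these relations from right to
left, we obtain
\[
\Delta_0(x)f=\Phi(w)\,\partial_{2n}t=\Phi(w')\,\partial_{2n}t=\Delta_0(x)g,
\]
whence $f=g$. As $\Sf$ generates $\CC$, (ii) follows.
\end{proof}

\subsection{Germs with common right-multiples}

For common multiples on the other side, there is the following classical
observation (compare \cite[Chapter V]{Book}). We include it because it marks
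the limit of the negative results below.

\begin{lemm}
\label{L:Finite}
If $\Sg$ is a finite cancellative Garside germ with one object that admits
common right-multiples, then $\Cat(\Sg)$ embeds in a group.
\end{lemm}

\begin{proof}
Let $\Delta$ be a common right-multiple of all of $\Sf$ in the germ, and write
$s\OP\partial s=\Delta$. The map $\partial$ is injective, hence a permutation
of~$\Sf$, and we have $s\Delta=\Delta\,\partial^2s$. So some positive power $D$
of $\Delta$ is central. As every $s$ left-divides~$D$, every element of
$\Cat(\Sg)$ left-divides a power of~$D$. If $fh=gh$ holds, we deduce
$D^nf=D^ng$ for some~$n$, whence $f=g$ by Proposition~\ref{P:Germ}(iii). Ore's
theorem applies.
\end{proof}

\subsection{Undecidability}

\begin{prop}
\label{P:Undec}
Consider the finite Garside germs $\Sg$ that are associative, cancellative, and
have no nontrivial invertible element. It is undecidable whether $\Cat(\Sg)$ is
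right-cancellative, and whether it embeds in a groupoid. This remains so under
either of the following restrictions:

\textup{(i)} $\Sg$ has two objects, and any two elements with the same source
have a right-lcm in the germ;

\textup{(ii)} $\Sg$ has one object, and any two elements with a common
right-multiple have a right-lcm in the germ.
\end{prop}

These germs are left-cancellative, so they are Garside germs in the sense
of~\cite{DDM}; those of (i) satisfy the hypotheses of
\cite[Corollary 5.25]{DDM}. By Lemma~\ref{L:Finite}, two objects cannot be
replaced with one in~(i).

The construction encodes a homomorphism in a germ. Let $N$ be a Garside monoid
with Garside element~$\Delta$, and let $T$ be the finite set of divisors
of~$\Delta$. Recall that $N$ has no nontrivial invertible element, has left-gcds
$\wedge$ and right-lcms~$\vee$, and embeds in a group~$G$. The set $T$ generates
$N$ and is closed under left-divisor, right-divisor and right-lcm. Let $A$ be a
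finite alphabet, and $\varphi:A^*\to N$ a homomorphism such that
\begin{equation}
\label{E:Phi}
\varphi \text{ is injective on } A\cup\{1\}, \text{ and }
\varphi(f)\in T \text{ holds exactly for } |f|\le1.
\end{equation}
Let $\CC_\varphi$ be the category with objects $0$ and $1$ whose elements are
the words of $A^*$ (from $0$ to~$0$), the elements of $N$ (from $1$ to~$1$), and
symbols $zg$ with $g$ in $N$ (from $0$ to~$1$). The products are those of $A^*$
and~$N$, together with
\[
f\cdot zg=z(\varphi(f)g),\qquad zg\cdot g'=z(gg').
\]
Put $\Sf_\varphi=\{1_0\}\cup A\cup zT\cup T$, and write $z$ for $z1$.

\begin{lemm}
\label{L:Two}
The family $\Sf_\varphi$ is a full Garside family in $\CC_\varphi$, and its germ
has the properties listed in Proposition~\textup{\ref{P:Undec}(i)}. If $\varphi$
is injective, $\CC_\varphi$ embeds in a groupoid. Otherwise, $\CC_\varphi$ is
not right-cancellative.
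\end{lemm}

\begin{proof}
The category $\CC_\varphi$ is left-cancellative, has no nontrivial invertible
element, and is generated by $\Sf_\varphi$. If $f\cdot zg$ lies in $zT$, then
$\varphi(f)$ and $g$ lie in~$T$, so $|f|\le1$ holds by~\eqref{E:Phi}. It follows
that $\Sf_\varphi$ is closed under left-divisor and right-divisor, and that its
germ is associative.

For $a$ in $A$ we have $a\dive zg\Leftrightarrow\varphi(a)\dive g$, and
$\varphi(a)$ lies in~$T$. For $t$ in $T$ we have
$zt\dive zg\Leftrightarrow t\dive g$. So $z(g\wedge\Delta)$ is the greatest
left-divisor of $zg$ in $\Sf_\varphi$. For $g$ in $N$ the greatest left-divisor
is $g\wedge\Delta$, and for a nonempty word it is the first letter. By
left-cancellativity all elements have heads, and Proposition~\ref{P:Family}
applies.

The same equivalences give the right-lcms at the object~$0$. For $a\ne b$
in~$A$, the right-lcms of the pairs $(a,b)$, $(a,zt)$ and $(zt,zt')$ are
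$z(\varphi(a)\vee\varphi(b))$, $z(\varphi(a)\vee t)$ and $z(t\vee t')$.

Consider the functor to the groupoid $\{0,1\}\times G\times\{0,1\}$ given by
\[
f\mapsto(0,\varphi(f),0),\qquad zg\mapsto(0,g,1),\qquad g\mapsto(1,g,1).
\]
It is injective on $\Sf_\varphi$, so the germ is cancellative. It is injective
on $\CC_\varphi$ if $\varphi$ is injective. Finally, $\varphi(f)=\varphi(f')$
implies $fz=f'z$.
\end{proof}

\begin{exam}
\label{X:Small}
Take $N=\NN^3$, $T=\{0,1\}^3$, $\varphi(a)=(1,0,1)$ and $\varphi(b)=(0,1,1)$. We
obtain an associative cancellative Garside germ with right-lcms, which has $19$
elements, and in whose category we have $abz=baz$ and $ab\ne ba$.
\end{exam}

To obtain a monoid, we merge the two objects; see Wehrung~\cite{Weh} for a
general study of this operation. Let $\Sf'_\varphi$ be obtained from
$\Sf_\varphi$ by identifying $1_0$ and $1_1$ with a single element~$1$. The
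product $s\OP t$ is defined if it was defined before, or if $s$ or $t$ is~$1$.

\begin{lemm}
\label{L:One}
The family $\Sf'_\varphi$ is a Garside germ with the properties listed in
Proposition~\textup{\ref{P:Undec}(ii)}. If $\varphi$ is injective, the
associated monoid $M$ embeds in a group. Otherwise, $M$ is not
right-cancellative.
\end{lemm}

\begin{proof}
No product of non-identity elements of $\Sf_\varphi$ is an identity-element. So
$\Sf'_\varphi$ is an associative germ, and the assertion on right-lcms follows
from Lemma~\ref{L:Two}. For $s\ne1$, the slides of $s\pc t$ are the same as in
$\Sf_\varphi$ if $s\pc t$ was a path there, and there is only the trivial slide
otherwise. By Proposition~\ref{P:Germ}, $\Sf'_\varphi$ is a Garside germ.

The relations $az=z\varphi(a)$ hold in~$M$. So do the relations of~$N$, since $N$
is presented by the germ~$T$. Thus $\varphi(f)=\varphi(f')$ implies $fz=f'z$. On
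the other hand, distinct words of $A^*$ remain distinct in~$M$, because a
defining relation can only insert or delete entries $1$ in a path with entries
in $A\cup\{1\}$. This proves the last assertion.

The assignment $a\mapsto z\varphi(a)z^{-1}$, $zt\mapsto zt$, $t\mapsto t$
respects~$\OP$. It defines a homomorphism $\theta$ from $M$ to the free product
$G*\langle z\rangle$, which is injective on $\Sf'_\varphi$. So the germ is
cancellative.

Assume that $\varphi$ is injective. Using $az=z\varphi(a)$, we write any element
of $M$ as a product of blocks, each of which is $z$, a nontrivial element
of~$N$, or a nonempty word of~$A^*$. We can ensure that no two blocks from $N$
are adjacent, and that no block from $A^*$ is followed by $z$ or by another
block from~$A^*$. Applying $\theta$ to the blocks gives a word whose letters are
$z^{\pm1}$ and nontrivial elements of~$G$. It contains no two adjacent letters
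from $G$ and no factor $zz^{-1}$ or $z^{-1}z$, so it is the reduced form in
$G*\langle z\rangle$. It determines the blocks: each $z^{-1}$, with the two
letters before it, comes from a block in~$A^*$, and every other letter is a
block. Hence $\theta$ is injective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Undec}]
Let $W$ be the free monoid $\{0,1\}^*$. It is undecidable whether a homomorphism
$\psi=(\psi_1,\psi_2):A^*\to W\times W$, with $A$ finite, is injective; this is
the freeness problem for $W\times W$, which is undecidable already for
$|A|=13$ \cite{CaN}. We may assume that $\psi$ is injective on $A\cup\{1\}$.

Let $\beta$ be the homomorphism from $W$ to the braid monoid
$B_3^+=\langle\sigma_1,\sigma_2\mid
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle^+$ that sends the two
letters to $\sigma_1^2$ and $\sigma_2^2$. It is injective, since the braid
relation applies to no product of these squares. Let $k\ge1$ bound the lengths
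of the braids $\beta\psi_i(a)$ for $a$ in~$A$. With
$\delta=\sigma_1\sigma_2\sigma_1$, put
\[
N=B_3^+\times B_3^+\times\NN,\qquad \Delta=(\delta^k,\delta^k,1),\qquad
\varphi(f)=(\beta\psi_1(f),\beta\psi_2(f),|f|).
\]
Then $N$ is a Garside monoid with Garside element~$\Delta$. A positive braid of
length at most $k$ divides~$\delta^k$, so \eqref{E:Phi} holds. The germs of
Lemmas~\ref{L:Two} and~\ref{L:One} can be computed from~$\psi$.

By these lemmas, it remains to check that $\varphi$ is injective if and only if
$\psi$ is. If $\psi$ is injective, so is~$\varphi$. Conversely, assume
$\psi(f)=\psi(f')$ with $f\ne f'$, and remove the longest common prefix of $f$
and~$f'$. As no nonempty word is mapped to~$1$, the remaining words, still
denoted by $f$ and~$f'$, are nonempty and begin with different letters. Then we
have $ff'\ne f'f$ and $\varphi(ff')=\varphi(f'f)$.
\end{proof}

In particular, there is no $n$ such that testing right-cancellation on products
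of at most $n$ elements of the germ always suffices, and no first-order
sentence about $\OP$ characterizes right-cancellativity for finite Garside
germs.

\begin{rema}
Finiteness cannot be dropped from Lemma~\ref{L:Finite} either. Take $\varphi$ as
in Example~\ref{X:Small}. Let $P$ be the monoid of sequences
$(f,g_1,g_2,\dots)$ with $f$ in~$A^*$, $g_i$ in~$N$, and almost all $g_i$
trivial. Let $U$ consist of those with $|f|\le1$ and all $g_i$ in~$T$. The
endomorphism $\tau(f,g_1,\dots)=(1,\varphi(f),g_1,\dots)$ is injective on $U$
and satisfies $\tau^{-1}(U)=U$.

The symbols $z^kp$, with $k\ge0$ and $p$ in~$P$, form a left-cancellative monoid
for the product $z^kp\cdot z^lq=z^{k+l}\tau^l(p)q$. Those with $p$ in $U$ form a
family $\Sf$ closed under left-divisor and right-divisor, whose germ is
cancellative. If $u$ is the greatest left-divisor of $p$ in~$U$, then $z^ku$ is
the greatest left-divisor of $z^kp$ in~$\Sf$, so $\Sf$ is a Garside family. Any
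two of its elements left-divide an element of $z^mU$ for $m$ large. Yet
$abz=baz$ holds.
\end{rema}

%%%%%%%%
\section{Applications}
\label{S:Appli}

We conclude with two constructions that produce Garside families in monoids
satisfying no cancellation law.

\subsection{Semidirect products}

\begin{prop}
Let $M$ be a monoid with a full Garside family~$\Sf$, acting by endomorphisms on
an arbitrary monoid~$E$. Then $E\times\Sf$ is a full Garside family in
$E\rtimes M$.
\end{prop}

\begin{proof}
The product is $(e,g)(e',g')=(e\cdot{}^ge',gg')$, and $E\times\Sf$ is full and
generating. Let $(h,k)$ be a head of~$g$, and consider a splitting
$(e,g)=(e_1,s)(e_2,g')$. There is $u$ with $h=su$ and $g'=uk$, whence
$(e,h)=(e_1,s)(e_2,u)$ and $(e_2,g')=(e_2,u)(1,k)$. So $((e,h),(1,k))$ is a head
of $(e,g)$, and Proposition~\ref{P:Family} applies.
\end{proof}

For instance, let $B_n^+$ act through the symmetric group on the partitions of
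$\{1,\dots,n\}$, with the join as product. The resulting monoid of positive
braids with tied strands has a finite Garside family.

\subsection{Graph products}

Let $\Gamma$ be a simple graph, with a monoid $M_v$ at each vertex~$v$. The
\emph{graph product} is the quotient of the free product in which $M_v$ and
$M_{v'}$ commute whenever $v$ and $v'$ are adjacent.

\begin{prop}
Assume that each $M_v$ has a full Garside family $\Sf_v$, and that $fg=1$
implies $f=g=1$ in~$M_v$. Then the products $\prod_{v\in K}s_v$, with $K$ a
finite clique of $\Gamma$ and $s_v$ in $\Sf_v$, form a full Garside family in
the graph product.
\end{prop}

\begin{proof}
Let $\Sf$ be the set of tuples $s=(s_v)$, with $s_v$ in~$\Sf_v$, whose support
$\supp s=\{v\mid s_v\ne1\}$ is a finite clique. Define $s\OP t$ coordinatewise,
provided that $\supp s\cup\supp t$ is a clique and every $s_v\OP t_v$ is
defined. By the hypothesis on $M_v$, the support of $s\OP t$ is the union of the
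supports, so $\Sg$ is a left-associative germ.

Each $M_v$ is presented by the germ $\Sf_v$, and each tuple is the $\OP$-product
of its coordinates in any order. It follows that $s\mapsto\prod_vs_v$ induces an
isomorphism from $\Cat(\Sg)$ to the graph product.

Given $s$ and $t$, let $K$ be the set of those $v$ in $\supp t$ for which
$\supp s\cup\{v\}$ is a clique. Then $\supp s\cup K$ is a clique. A slide of
$s\pc t$ amounts to an arbitrary choice of a slide of $s_v\pc t_v$ for each $v$
in~$K$, the other coordinates being unchanged. Choosing a greatest slide for
each $v$ in $K$ gives a greatest slide of $s\pc t$, and
Proposition~\ref{P:Germ} applies.
\end{proof}

The choice $\Sf_v=M_v$ corresponds to the left Foata normal form, which Dandan
and Gould~\cite{DaG} construct for all graph products of monoids. When $\Gamma$
and the families $\Sf_v$ are finite, the above Garside family is finite, and
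Corollary~\ref{C:Word} solves the word problem in quadratic time.

\end{document}
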